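\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.65cm,right=2.65cm,top=3.2cm,bottom=3.2cm]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\title[Stability of semilinear hyperbolic systems in $L^p$]{Exponential stability of semilinear hyperbolic systems in the $L^p$ framework does not depend on $p$}
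\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the best uniform exponential rate of a semilinear hyperbolic system on an interval is the same in all the spaces $L^p$, $1\le p\le+\infty$. The source term and the boundary condition are Lipschitz maps, which may be nonlocal and may depend measurably on time. No sign, smallness or dissipativity condition is imposed. The speeds are independent of time, which cannot be dispensed with, and they may cross at finite order. In particular, exponential decay of the energy implies decay at the same rate, and input-to-state stability, in the sup norm. For damped wave equations this settles the cases $p=1$ and $p=+\infty$ left open by Chitour and Nguyen. We prove the same principle on $\R^d$ and on flat tori, for all constant coefficient symmetric hyperbolic operators that are well posed in $L^p$ for some $p\ne2$.
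\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the dependence on $p$ of the exponential stability of hyperbolic systems in $L^p$, for $1\le p\le+\infty$. In one space dimension, the systems under study are
\be\label{Sys}
\left\{\begin{array}{cl}
\partial_t u+\Lambda(x)\partial_x u=f\big(t,x,u(t,x),u(t,\cdot)\big) & \mbox{ in }\R_+\times(0,1),\\[6pt]
u_{\inn}(t)=G\big(t,u_{\out}(t),u(t,\cdot)\big) & \mbox{ in }\R_+.
\end{array}\right.
\ee
Here $u$ takes values in $\R^n$ and $\Lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_n)$, where each $\lambda_i$ is continuous and does not vanish on $[0,1]$. Setting $x_i=0$ if $\lambda_i>0$ and $x_i=1$ if $\lambda_i<0$, the incoming and outgoing traces are
$$
u_{\inn}(t)=\big(u_i(t,x_i)\big)_{1\le i\le n},\qquad u_{\out}(t)=\big(u_i(t,1-x_i)\big)_{1\le i\le n}.
$$
We equip $\R^n$ with the norm $|a|=\sum_i|a_i|$ and write $\|\cdot\|_p$ for the corresponding $L^p$-norm. Two hypotheses are made.

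\smallskip
\begin{itemize}
\item[(H1)] The maps $f$ and $G$ are Borel, $f(t,x,0,0)=G(t,0,0)=0$, and, for all $a,a'\in\R^n$ and $\phi,\phi'\in L^1(0,1)^n$,
$$
|f(t,x,a,\phi)-f(t,x,a',\phi')|+|G(t,a,\phi)-G(t,a',\phi')|\le L\big(|a-a'|+\|\phi-\phi'\|_1\big).
$$
\item[(H2)] For each pair $(i,j)$, one of the following holds:
\begin{itemize}
\item[(a)] $\lambda_i\equiv\lambda_j$;
\item[(b)] $f_i(t,x,a,\phi)$ does not depend on $a_j$;
\item[(c)] $\lambda_i-\lambda_j$ has finitely many zeros, and $|\lambda_i-\lambda_j|^{-\beta}\in L^1(0,1)$ for some $\beta>0$.
\end{itemize}
\end{itemize}

\smallskip\noindent
Hypothesis (H2) holds for strictly hyperbolic systems, for systems with constant multiplicities, for all speeds that are analytic on $[0,1]$, and for finite networks of such systems. Under (H1), every $\phi\in L^1(0,1)^n$ and $s\ge0$ determine a unique broad solution with $u(s,\cdot)=\phi$, see Section~\ref{sect-WP}. We write $u(t,\cdot)=S(t,s)\phi$.

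\medskip
The stability of \eqref{Sys} is most often studied in the $L^2$-framework, where multipliers and quadratic Lyapunov functions are available, see \cite{BC16}, and \cite{Hayat21} for Lipschitz nonlinearities. Nonlinear problems and control applications call for estimates in the sup norm. These are usually obtained from other Lyapunov functions, under other sufficient conditions, see, e.g., \cite{BC16,BCH21}. For quasilinear systems such a gap is unavoidable: Coron and Nguyen \cite{CoronNg15} proved that stability then depends on the norm.

For the damped wave equation on an interval, the $L^p$-framework was considered by Haraux \cite{Haraux09} and then in \cite{AAD19,CMP20,KMJC22,CN24,CKMM24,DCNR25}. Chitour and Nguyen \cite{CN24} proved exponential decay for $1<p<+\infty$ and for a localized damping depending on space and time, and left open the cases $p=1$ and $p=+\infty$. Their argument rests on the dissipation of the $L^p$-norm of the Riemann invariants. This is a special feature of the equation: a system which dissipates the $L^2$-norm need not dissipate any other $L^p$-norm.

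Independence of $p$ is known in two linear situations. For autonomous systems, under conditions on the coefficients, it follows from the spectral results of Neves, Ribeiro, and Lopes \cite{NRL86} and of Lichtner \cite{Lichtner08}; see also \cite{BAB25} for integral difference equations. For time-dependent systems without interior coupling, which reduce to difference equations, it is due to Chitour, Mazanti, and Sigalotti \cite{CMS16} and to Baratchart, Fueyo, Lebeau, and Pomet \cite{BFLP21}. The relation between $L^2$ and $L^1$ stability was raised again by Schwenninger and Wierzba \cite{SW24} in their study of bounded-input bounded-output stability. We know of no general result when the interior coupling depends on time, or when the system is nonlinear.

\medskip
Our aim is to show that, for \eqref{Sys}, the choice of $p$ never matters. Here is the main result.

\begin{theorem}\label{thm-H}
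Assume {\rm(H1)} and {\rm(H2)}. Let $1\le p\le+\infty$, $M\ge1$, and $\omega\in\R$ be such that
\be\label{hyp}
\|S(t,s)\phi\|_p\le Me^{\omega(t-s)}\|\phi\|_p\quad\mbox{for all }t\ge s\ge0\mbox{ and }\phi\in L^p.
\ee
Then, for every $1\le q\le+\infty$ and every $\omega'>\omega$,
\be\label{concl}
\|S(t,s)\phi\|_q\le Ce^{\omega'(t-s)}\|\phi\|_q\quad\mbox{for all }t\ge s\ge0\mbox{ and }\phi\in L^q,
\ee
where $C$ depends only on $\Lambda$, $L$, $p$, $q$, $M$, $\omega$, and $\omega'$.
\end{theorem}

Thus the infimum of the exponents $\omega$ for which \eqref{hyp} holds with some $M$ is independent of $p\in[1,+\infty]$. Since $C$ depends on $f$ and $G$ only through the constants listed, the result applies uniformly to families of systems, such as switched systems. Input-to-state stability in the sup norm is derived in Section~\ref{sect-cons}. The theorem is false for time-dependent speeds, see Remark~\ref{rem-speed}.

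Consider next the wave equation
\be\label{Wave}
\partial_{tt}y-\partial_{xx}y+g(t,x,\partial_ty,\partial_xy)=0\quad\mbox{in }\R_+\times(0,1),
\ee
with either the Dirichlet condition $y(t,0)=y(t,1)=0$ or, for some $\kappa\ge0$, the condition
\be\label{Dyn}
\partial_xy(t,0)-\kappa\partial_ty(t,0)=\partial_xy(t,1)+\kappa\partial_ty(t,1)=0.
\ee
The latter is the Neumann condition if $\kappa=0$ and the dynamic condition if $\kappa>0$. Solutions are understood through their Riemann invariants. Set $E_p(t)=\|\partial_ty(t,\cdot)\|_p+\|\partial_xy(t,\cdot)\|_p$.

\begin{theorem}\label{thm-W}
Let $g$ be Borel and uniformly Lipschitz in its last two variables, with $g(t,x,0,0)=0$. Fix one of the above boundary conditions. Assume that, for some $1\le p\le+\infty$, the solutions starting at any time $s\ge0$ satisfy $E_p(t)\le Me^{\omega(t-s)}E_p(s)$ for $t\ge s$. Then, for every $1\le q\le+\infty$ and $\omega'>\omega$, there is a constant $C$ such that all solutions satisfy
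$$
E_q(t)\le Ce^{\omega'(t-s)}E_q(s)\quad\mbox{for }t\ge s\ge 0.
$$
In particular, let $g=a(t,x)\partial_ty$, where $a\ge0$ is bounded, and is bounded below by a positive constant on $\R_+\times J$ for some non-empty open interval $J\subset(0,1)$. Then $E_1$ and $E_\infty$ decay exponentially, with the same best uniform rate as $E_2$.
\end{theorem}

In higher dimensions the wave equation is not well posed in $L^p$ for $p\neq2$ \cite{Peral80}. More generally, Brenner \cite{Brenner66} proved that, for constant symmetric matrices $A_k$ and $p\ne2$, the Cauchy problem for $\partial_t+\sum_kA_k\partial_{x_k}$ is well posed in $L^p(\R^d)$ if and only if the $A_k$ commute. After a simultaneous diagonalization, the semilinear systems with such a principal part read
\be\label{Sys-d}
\partial_tu_i+v_i\cdot\nabla u_i=f_i(t,x,u)\quad\mbox{in }\R_+\times X,\qquad 1\le i\le n,
\ee
with $v_1,\dots,v_n\in\R^d$. We take $X=\R^d/\cZ$, where $\cZ$ is any discrete subgroup of $\R^d$. This covers the whole space, cylinders, and flat tori. The solution map is still denoted by $S(t,s)$.

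\begin{theorem}\label{thm-d}
Let $v_1,\dots,v_n\in\R^d$ be arbitrary. Let $f:\R_+\times X\times\R^n\to\R^n$ be Borel and $L$-Lipschitz in its last variable, with $f(t,x,0)=0$. If \eqref{Sys-d} satisfies \eqref{hyp} for some $1\le p\le+\infty$, then it satisfies \eqref{concl} for every $1\le q\le+\infty$ and $\omega'>\omega$. The constant $C$ depends only on $\cZ$, $(v_i)$, $L$, $p$, $M$, $\omega$, and $\omega'$.
\end{theorem}

Let us describe the proof of Theorem~\ref{thm-H}. We compare \eqref{Sys} with a reduced system, in which only components with the same speed interact in the interior. The difference of the two solutions is more integrable than the data (Lemma~\ref{lem-smooth}). Testing \eqref{hyp} on data carried by sets of small measure then gives a \emph{pointwise} bound for the reduced flow by a positive \emph{linear} operator. This costs only a polynomial factor in time (Lemma~\ref{lem-point}), and it settles the case $q>p$. For $q<p$, duality is not available since the system is nonlinear, and we use a small gain argument instead (Lemma~\ref{lem-gain}). In higher dimensions solutions can concentrate on planes of every intermediate dimension, and Theorem~\ref{thm-d} is proved by an induction over these planes.

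Several of these ideas have antecedents. The comparison with a reduced system is used in \cite{NRL86,Lichtner08} for linear autonomous problems. The splitting of a semilinear wave into a concentrated part and a more regular one appears in the work of Rauch and Reed \cite{RR87}. Concentrated data and the polynomial count of the sums of delays are used for linear difference equations in \cite{CMS16,BFLP21}. Our analysis does not give $\omega'=\omega$, and it does not treat domains with boundary in higher dimensions.

Section~\ref{sect-WP} deals with the well-posedness of \eqref{Sys}, and Section~\ref{sect-Lemmas} with the three lemmas just mentioned. Theorems~\ref{thm-H} and~\ref{thm-W} are proved in Section~\ref{sect-1d}, and Theorem~\ref{thm-d} in Section~\ref{sect-d}.

\section{Broad solutions and well-posedness in the $L^p$-setting}\label{sect-WP}

In this section and the next two, $C$ denotes constants depending only on the parameters of the statement being proved, and $C_T$ denotes constants that may also depend on $T$. They never depend on the initial time $s$.

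Set
$$
\tau_i(x)=\int_{x_i}^x\frac{dy}{\lambda_i(y)},\qquad\ell_i=\tau_i(1-x_i),\qquad
\Gamma_i(\theta)=\big\{(\theta+\tau_i(x),x):x\in[0,1]\big\}.
$$
Then $\tau_i$ is a $C^1$-diffeomorphism from $[0,1]$ onto $[0,\ell_i]$. The curve $\Gamma_i(\theta)$ is the characteristic of the $i$-th family which enters at time $\theta$ and leaves at time $\theta+\ell_i$.

Let $Q=[s,s+T]\times[0,1]$. For $u:Q\to\R^n$ define
$$
u^*(\theta)=\sum_{i=1}^n\sup_{\Gamma_i(\theta)\cap Q}|u_i|,\qquad
[u](\theta)=\sum_{i=1}^n\int_{\Gamma_i(\theta)\cap Q}|u_i|\,dt,\qquad\theta\in\R,
$$
with $\sup\emptyset=0$. Let $\cB(Q)$ be the space of measurable $u$ such that $u_i$ is continuous on $\Gamma_i(\theta)\cap Q$ for every $i$ and a.e.\ $\theta$, and $u^*\in L^1(\R)$. Identifying $u$ and $v$ when $(u-v)^*=0$ a.e., this is a Banach space for the norm $\|u^*\|_1$. Its elements belong to $C([s,s+T];L^1)$ and have boundary traces. A change of variables and Minkowski's inequality give, for $1\le q\le+\infty$,
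\be\label{basic}
\sup_{s\le t\le s+T}\|u(t,\cdot)\|_q+\|u_{\out}\|_q\le C\|u^*\|_q,\qquad
\|[u]\|_q\le C\int_s^{s+T}\|u(t,\cdot)\|_q\,dt,
\ee
with $C$ depending only on $\Lambda$. We write $D_i$ for the derivative in $t$ along the curves $\Gamma_i(\theta)$. The following notion is standard, see, e.g., \cite{CoronNg19}.

\begin{definition}
Let $\phi\in L^1(0,1)^n$, $h\in L^1(Q)^n$, and $b\in L^1(s,s+T)^n$. A broad solution of \eqref{Sys} with initial datum $\phi$ and inputs $(h,b)$ is a function $u\in\cB(Q)$ such that $u(s,\cdot)=\phi$, each $u_i$ is absolutely continuous along a.e.\ $\Gamma_i(\theta)$, and, almost everywhere,
$$
D_iu_i=f_i\big(t,x,u,u(t,\cdot)\big)+h_i,\qquad u_{\inn}=G\big(t,u_{\out},u(t,\cdot)\big)+b.
$$
When no inputs are mentioned, they are zero.
\end{definition}

\begin{lemma}\label{lem-apriori}
Let $w\in\cB(Q)$, with each $w_i$ absolutely continuous along a.e.\ $\Gamma_i(\theta)$. Assume that $|D_iw_i|\le L|w|+|h_i|$ for all $i$, and $|w_{\inn}|\le L|w_{\out}|+|b|$. Then, for $1\le q\le+\infty$,
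$$
\|w^*\|_q\le C_T\big(\|w(s,\cdot)\|_q+\|[h]\|_q+\|b\|_q\big).
$$
\end{lemma}

\begin{proof}
By \eqref{basic} and iteration, it suffices to treat small $T<\min_i\ell_i$. Let $w^0_i(\theta)$ be the value of $|w_i|$ at the point of $\Gamma_i(\theta)$ where $t=s$, and $0$ if there is no such point. Set
$$
R(\theta)=\sum_iw_i^0(\theta)+[h](\theta)+L\sum_i\int_{\Gamma_i(\theta)\cap Q}|w|\,dt.
$$
For $\theta\in(s,s+T)$, the $j$-th component of $w_{\out}(\theta)$ is carried by $\Gamma_j(\theta-\ell_j)$, which meets the line $t=s$. Its modulus is thus at most $R(\theta-\ell_j)$. Extending $b$ by $0$, we obtain
$$
w^*(\theta)\le R(\theta)+L\sum_jR(\theta-\ell_j)+|b(\theta)|.
$$
Insert $|w(t,x)|\le\sum_jw^*(t-\tau_j(x))$ in $R$. By \eqref{basic}, this yields $w^*\le H+\cK w^*$, where $\|H\|_q\le C(\|w(s,\cdot)\|_q+\|[h]\|_q+\|b\|_q)$ and $\cK$ is a positive linear operator of norm at most $CT$ on every $L^r(\R)$. Take $CT\le1/2$. Since $\cK^kw^*\to0$ in $L^1$, we get $w^*\le\sum_{k\ge0}\cK^kH$, and the conclusion follows.
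\end{proof}

\begin{proposition}\label{pro-WP}
Assume {\rm(H1)}. There is a unique broad solution $u$ with initial datum $\phi$ and inputs $(h,b)$. If $\tilde u$ is the solution with initial datum $\tilde\phi$ and zero inputs, then, for $1\le q\le+\infty$,
\be\label{Lip}
\|(u-\tilde u)^*\|_q\le C_T\big(\|\phi-\tilde\phi\|_q+\|[h]\|_q+\|b\|_q\big).
\ee
\end{proposition}

\begin{proof}
We may again assume that $T<\min_i\ell_i$ is small. Given $v\in\cB(Q)$, define $u=\Phi v$ as follows. Integrate $D_iu_i=f_i(t,x,v,v(t,\cdot))+h_i$ along the characteristics that meet $t=s$, starting from $\phi$. This determines $u_{\out}$. Then integrate along the other characteristics, starting from $u_{\inn}=G(t,u_{\out},v(t,\cdot))+b$. By (H1) and \eqref{basic},
$$
\|(\Phi v-\Phi\tilde v)^*\|_1\le CT\|(v-\tilde v)^*\|_1,
$$
and $\Phi v$ depends on $(\phi,h,b)$ in a Lipschitz way for the norm $\|\phi\|_1+\|[h]\|_1+\|b\|_1$. The contraction principle gives existence, uniqueness, and \eqref{Lip} for $q=1$. For $q>1$, apply Lemma~\ref{lem-apriori} to $w=u-\tilde u$, adding $L\|w(t,\cdot)\|_1$ to $|h_i|$ and to $|b|$. This term is bounded uniformly in $t$ by the case $q=1$, and the $L^1$-norms of the data are controlled by their $L^q$-norms.
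\end{proof}

In particular, $S(t,s)0=0$, and $S(t,s)$ is Lipschitz on each $L^q$, uniformly for $0\le t-s\le T$.

\section{Three useful lemmas}\label{sect-Lemmas}

Throughout this section (H1) and (H2) hold. Let $P_i$ be the projection of $\R^n$ that keeps the coordinates $j$ with $\lambda_j\equiv\lambda_i$ and cancels the others. The \emph{reduced system} is
\be\label{Sys0}
D_iz_i=f_i(t,x,P_iz,0)\quad(1\le i\le n),\qquad z_{\inn}=G(t,z_{\out},0).
\ee
It satisfies (H1) with a larger constant, and we denote its solution map by $S^0(t,s)$. Fix $\beta>0$ valid for all the pairs $(i,j)$ that satisfy (c), and set
$$
\alpha=\beta/(1+\beta).
$$

The first lemma says that $S-S^0$ improves integrability.

\begin{lemma}\label{lem-smooth}
Let $1\le q\le r\le+\infty$ with $1/q-1/r\le\alpha$. Then
$$
\|S(s+T,s)\phi-S^0(s+T,s)\phi\|_r\le C_T\|\phi\|_q\quad\mbox{for all }\phi\in L^q.
$$
\end{lemma}

\begin{proof}
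Let $u$ and $z$ solve \eqref{Sys} and \eqref{Sys0} with the same datum $\phi$, and set $w=u-z$. Let $J_i$ be the set of $j$ such that $(i,j)$ satisfies (c). By (H2),
$$
|f_i(t,x,z,0)-f_i(t,x,P_iz,0)|\le L\sum_{j\in J_i}|z_j|.
$$
Hence Lemma~\ref{lem-apriori} applies to $w$, with $w(s,\cdot)=0$ and
$$
h_i=L\sum_{j\in J_i}|z_j|+L\|u(t,\cdot)\|_1,\qquad |b|=L\|u(t,\cdot)\|_1.
$$
Proposition~\ref{pro-WP} gives $\|u(t,\cdot)\|_1+\|z^*\|_q\le C_T\|\phi\|_q$.

Let $j\in J_i$ and $\psi=\tau_j-\tau_i$. Then
$$
\int_{\Gamma_i(\theta)\cap Q}|z_j|\,dt\le C\int_0^1z^*\big(\theta-\psi(x)\big)\,dx=C(k*z^*)(\theta),
$$
where $k$ is the image of the Lebesgue measure of $(0,1)$ under $\psi$. The zeros of $\psi'=(\lambda_i-\lambda_j)/(\lambda_i\lambda_j)$ divide $(0,1)$ into finitely many intervals. Each such interval $I$ contributes to $k$ the density $k_I=|\psi'|^{-1}\circ(\psi|_I)^{-1}$ on $\psi(I)$, and
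$$
\int k_I^{1+\beta}=\int_I|\psi'|^{-\beta}\,dx<+\infty.
$$
Thus $k\in L^1\cap L^{1+\beta}$. Since $1/q-1/r\le\alpha$, Young's inequality gives $\|k*z^*\|_r\le C\|z^*\|_q$. Therefore $\|[h]\|_r+\|b\|_r\le C_T\|\phi\|_q$, and we conclude by Lemma~\ref{lem-apriori} and \eqref{basic}.
\end{proof}

The second lemma is the main ingredient. It turns a bound for $S$ in one norm into a pointwise bound for $S^0$.

\begin{lemma}\label{lem-point}
For $T>0$, there is a positive linear operator $B_T$ on scalar functions on $(0,1)$, depending only on $\Lambda$ and $T$, with the following two properties.
\begin{itemize}
\item[(i)] $\|B_T\|_{L^q\to L^q}\le C_0(1+T)^n$ for all $1\le q\le+\infty$, where $C_0$ depends only on $\Lambda$.
\item[(ii)] Let $s\ge0$, $A>0$, and $1\le p\le+\infty$. If $\|S(s+T,s)\phi\|_p\le A\|\phi\|_p$ for all $\phi\in L^\infty$, then
$$
|S^0(s+T,s)\phi|\le A\,B_T|\phi|\quad\mbox{a.e. in }(0,1),\mbox{ for all }\phi\in L^1.
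$$
\end{itemize}
\end{lemma}

\begin{proof}
Set $t=s+T$, and let $c\ge1$ be such that $1/c\le|\lambda_i|\le c$ for all $i$. Define
$$
\Sigma=\{k_1\ell_1+\dots+k_n\ell_n:\ k_j\in\N\}\cap[0,T+\max_j\ell_j],
$$
where $0\in\N$. Then $\#\Sigma\le C(1+T)^n$. Set
$$
(B_T\psi)(x)=c^2\sum_{i,j=1}^n\sum_{\sigma\in\Sigma}\psi\Big(\tau_j^{-1}\big(\tau_i(x)+\sigma-T\big)\Big),
$$
a term being $0$ when $\tau_i(x)+\sigma-T\notin(0,\ell_j)$. Each composition operator in this sum has norm at most $c^2$ on $L^q$, which gives (i). The proof of (ii) has two steps.

\medskip
$\bullet$ Step 1: The reduced flow depends on few values of the datum. Let $z$ solve \eqref{Sys0} with $z(s,\cdot)=\phi$. Label the datum and the final state by characteristics:
$$
\hat\phi_j(\theta)=\phi_j\big(\tau_j^{-1}(s-\theta)\big)\ \mbox{ on }(s-\ell_j,s),\qquad
\hat z_i(\theta)=z_i\big(t,\tau_i^{-1}(t-\theta)\big)\ \mbox{ on }(t-\ell_i,t),
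$$
and extend $\hat\phi_j$ by $0$. Along $\Gamma_i(\theta)$, the vector $P_iz$ solves a closed Lipschitz ordinary differential equation. If $\theta<s$, it starts from $P_i\hat\phi(\theta)$. If $\theta>s$, it starts from $P_iG(\theta,z_{\out}(\theta),0)$, and the $j$-th component of $z_{\out}(\theta)$ is the final value of $z_j$ on $\Gamma_j(\theta-\ell_j)$. This recursion ends after finitely many steps. It gives
\be\label{Psi}
\hat z_i(\theta)=\Psi_i\Big(\theta,\big(\hat\phi_j(\theta-\sigma)\big)_{\sigma\in\Sigma,\,1\le j\le n}\Big)\quad\mbox{for a.e. }\theta\in(t-\ell_i,t).
\ee
The function $\Psi_i(\theta,\zeta)$, where $\zeta=(\zeta_{\sigma,j})$, does not depend on $\phi$. It is measurable in $\theta$ and continuous in $\zeta$, being a finite composition of flows and of maps $G(\theta-\sigma,\cdot,0)$. It does not depend on $\zeta_{\sigma,j}$ when $\theta-\sigma\notin(s-\ell_j,s)$.

\medskip
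$\bullet$ Step 2: Concentration. With $|\zeta|=\sum|\zeta_{\sigma,j}|$, we claim that, for a.e.\ $\theta\in(t-\ell_i,t)$,
\be\label{Psi-bound}
|\Psi_i(\theta,\zeta)|\le c^2A|\zeta|\quad\mbox{for all }\zeta.
\ee
By continuity it is enough to consider rational $\zeta$, hence one fixed $\zeta$. Suppose that $|\Psi_i(\cdot,\zeta)|\ge m$ on a set of positive measure. This set has subsets $E$ of positive measure and of arbitrarily small diameter. For small diameter the sets $E-\sigma$, $\sigma\in\Sigma$, are disjoint. We can then define a datum $\phi$ by
$$
\hat\phi_j=\zeta_{\sigma,j}\ \mbox{ on }(E-\sigma)\cap(s-\ell_j,s)\mbox{ for }\sigma\in\Sigma,\qquad\hat\phi_j=0\ \mbox{ elsewhere}.
$$
It satisfies $\|\phi\|_r\le c|E|^{1/r}|\zeta|$ for all $1\le r\le+\infty$. By \eqref{Psi}, $|S^0(t,s)\phi|\ge m$ a.e.\ on the set $E'=\tau_i^{-1}(t-E)$, and $|E'|\ge|E|/c$. Using the assumption, and Lemma~\ref{lem-smooth} with $(q,r)=(1/\alpha,+\infty)$, we get
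$$
m\le|E'|^{-1/p}\|S(t,s)\phi\|_p+\|S(t,s)\phi-S^0(t,s)\phi\|_\infty\le c^2A|\zeta|+C_T|E|^\alpha|\zeta|.
$$
Letting $|E|\to0$ gives $m\le c^2A|\zeta|$, which proves \eqref{Psi-bound}. Assertion (ii) follows from \eqref{Psi} and \eqref{Psi-bound} with $\theta=t-\tau_i(x)$.
\end{proof}

The last lemma is the small gain argument. No bound on the growth of $A_m$ is required.

\begin{lemma}\label{lem-gain}
Let $0<\mu<\mu'$, $A>0$, and $A_m>0$ for $m\ge1$. Let $(a_k)_{k\ge0}$ be non-negative numbers with
$$
a_{k+m}\le A\mu^m\sum_{0\le j<k}\mu^{k-j}a_j+A_m\mu^ka_0\quad\mbox{for all }k\ge0,\ m\ge1.
$$
Then $a_k\le C(\mu')^ka_0$ for all $k$, where $C$ depends only on $\mu$, $\mu'$, $A$, and $(A_m)$.
\end{lemma}

\begin{proof}
Set $\eta=\mu/\mu'$ and $b_k=(\mu')^{-k}a_k$. Fix $m$ such that $A\eta^m/(1-\eta)\le1/2$. The assumption with $k=0$ gives $b_j\le Ca_0$ for $j\le m$. For $k\ge1$ it gives $b_{k+m}\le\frac12\max_{j<k}b_j+Ca_0$. By induction, $b_k\le2Ca_0$ for all $k$.
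\end{proof}

\section{Exponential stability in the $L^p$-framework in one space dimension}\label{sect-1d}

We prove Theorem~\ref{thm-H} first, and deduce Theorem~\ref{thm-W} from it. The third subsection treats disturbances, and estimates that are only known for bounded data.

\subsection{Proof of Theorem~\ref{thm-H}}
It suffices to treat the case $|1/p-1/q|\le\alpha$. The general case follows by applying it finitely many times, with a small increase of the exponent each time.

Fix $\omega<\omega_1<\omega'$, and choose $T>0$ such that
$$
C_0(1+T)^nMe^{\omega T}\le\mu:=e^{\omega_1T}.
$$
Set $B=Me^{\omega T}B_T$. By Lemma~\ref{lem-point}, $B$ has norm at most $\mu$ on every $L^r$, and $|S^0(s+T,s)\psi|\le B|\psi|$ for all $s\ge0$ and $\psi\in L^1$.

Let $\phi\in L^q$ and $s\ge0$. Set $t_k=s+kT$, $u^k=S(t_k,s)\phi$, and
$$
e^k=\big|S(t_{k+1},t_k)u^k-S^0(t_{k+1},t_k)u^k\big|.
$$
Then $|u^{k+1}|\le B|u^k|+e^k$. Since $B$ is linear and positive,
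\be\label{Duhamel}
|u^k|\le B^k|\phi|+\sum_{j<k}B^{k-1-j}e^j.
\ee
By Proposition~\ref{pro-WP}, it is enough to prove \eqref{concl} at the times $t=t_k$.

\medskip
$\bullet$ Case 1: $q\ge p$. By Lemma~\ref{lem-smooth} and \eqref{hyp},
$$
\|e^j\|_q\le C\|u^j\|_p\le C\mu^j\|\phi\|_p\le C\mu^j\|\phi\|_q.
$$
It follows from \eqref{Duhamel} that $\|u^k\|_q\le C(1+k)\mu^k\|\phi\|_q\le Ce^{\omega'kT}\|\phi\|_q$.

\medskip
$\bullet$ Case 2: $q<p$. Lemma~\ref{lem-smooth} now gives $\|e^j\|_p\le C\|u^j\|_q$. Split $u^k(x)$ in proportion to the two terms on the right-hand side of \eqref{Duhamel}. This gives $u^k=z^k+r^k$ with
$$
\|z^k\|_q\le\mu^k\|\phi\|_q,\qquad\|r^k\|_p\le C\sum_{j<k}\mu^{k-j}\|u^j\|_q.
$$
Let $m\ge1$. We apply \eqref{hyp} to $r^k$, and use that $S(t_{k+m},t_k)$ is Lipschitz on $L^q$ with a constant $A_m$ independent of $k$ and $s$:
\begin{align*}
\|u^{k+m}\|_q&\le\|S(t_{k+m},t_k)r^k\|_p+\|S(t_{k+m},t_k)u^k-S(t_{k+m},t_k)r^k\|_q\\
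&\le CM\mu^m\sum_{j<k}\mu^{k-j}\|u^j\|_q+A_m\mu^k\|\phi\|_q.
\end{align*}
Here $C$ does not depend on $m$. Lemma~\ref{lem-gain} with $\mu'=e^{\omega'T}$ gives $\|u^k\|_q\le Ce^{\omega'kT}\|\phi\|_q$. \qed

\begin{remark}
Contraction rates do not depend on $p$ either. Assume that $\|S(t,s)\phi-S(t,s)\psi\|_p\le Me^{\omega(t-s)}\|\phi-\psi\|_p$ on $L^p$. If $\bar u$ is a solution with bounded datum, then $u-\bar u$ solves a system that satisfies (H1), (H2), and \eqref{hyp} with the same constants. Theorem~\ref{thm-H}, together with the density of $L^\infty$ in $L^q$, gives the corresponding estimate in $L^q$ for every $\omega'>\omega$.
\end{remark}

\begin{remark}\label{rem-speed}
The speeds cannot be allowed to depend on time. Consider
$$
\partial_tu+\Big(1+\tfrac12\sin\big(2\pi(x-t)\big)\Big)\partial_xu=-2u,\qquad u(t,0)=u(t,1).
$$
In the variable $y=x-t\in\R/\mathbb Z$, the function $e^{2t}u$ is transported by the flow of $\dot y=\frac12\sin(2\pi y)$. After time $t$, the maximum of the derivative of this flow is $e^{\pi t}$, attained at $y=0$. Hence $\|S(t,s)\|_{L^p\to L^p}=e^{(\pi/p-2)(t-s)}$. The equation is exponentially stable in $L^2$ and unstable in $L^1$.
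\end{remark}

\subsection{Proof of Theorem~\ref{thm-W}}
The Riemann invariants $\rho=\partial_xy+\partial_ty$ and $\xi=\partial_xy-\partial_ty$ satisfy
\be\label{Riemann}
\partial_t\rho-\partial_x\rho=-g\Big(t,x,\frac{\rho-\xi}2,\frac{\rho+\xi}2\Big),\qquad
\partial_t\xi+\partial_x\xi=g\Big(t,x,\frac{\rho-\xi}2,\frac{\rho+\xi}2\Big),
\ee
and $\|(\rho,\xi)\|_q$ is equivalent to $E_q$. Condition \eqref{Dyn} reads
$$
\xi(t,0)=\frac{\kappa-1}{\kappa+1}\rho(t,0),\qquad\rho(t,1)=\frac{\kappa-1}{\kappa+1}\xi(t,1).
$$
In this case every initial datum $(\rho,\xi)$ comes from a datum of \eqref{Wave}, and Theorem~\ref{thm-H} applies directly.

The Dirichlet condition corresponds to $\rho=\xi$ at $x=0$ and $x=1$, together with the constraint $m=0$, where $m(t)=\frac12\int_0^1(\rho+\xi)(t,x)\,dx$. To remove the constraint, replace the last argument of $g$ in \eqref{Riemann} by $(\rho+\xi)/2-m$, and add $\omega m$ to both right-hand sides. The new system is of the form \eqref{Sys} and satisfies (H1) and (H2). Its solutions satisfy $m'=\omega m$, so $(\rho-m,\xi-m)$ solves \eqref{Riemann} with the constraint. It therefore satisfies \eqref{hyp} for all data, with the same $\omega$ and a larger $M$. We apply Theorem~\ref{thm-H} and restrict to data with $m=0$.

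For the last assertion we use the case $p=2$ of \cite[Theorems 1.1, 5.1, and 6.1]{CN24}. For each of the boundary conditions, it states that $E_2(t)\le Me^{-\gamma t}E_2(0)$, where $M,\gamma>0$ depend only on $\|a\|_\infty$, $J$, the lower bound of $a$ on $\R_+\times J$, and $\kappa$. The same bounds hold for $a(s+\cdot,\cdot)$, so the estimate holds from every initial time $s$, and the first part applies. \qed

\subsection{On disturbances and on bounded data}\label{sect-cons}

Stability in any one $L^p$ implies input-to-state stability and bounded-input bounded-output stability in the sup norm.

\begin{theorem}\label{thm-ISS}
Assume {\rm(H1)}, {\rm(H2)}, and \eqref{hyp} for some $p$ and some $\omega<0$. Let $0<\gamma<-\omega$. There is a constant $C$ such that every solution with inputs $(h,b)$ satisfies, for $t>0$,
$$
\|u(t,\cdot)\|_\infty\le Ce^{-\gamma t}\|u(0,\cdot)\|_\infty+CD(t),\qquad
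\|u_{\out}\|_{L^\infty(0,t)}\le C\|u(0,\cdot)\|_\infty+CD(t),
$$
where $D(t)=\|h\|_{L^\infty((0,t)\times(0,1))}+\|b\|_{L^\infty(0,t)}$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm-H}, there is $T>0$ such that $\|S(s+T,s)\phi\|_\infty\le e^{-\gamma T}\|\phi\|_\infty$ for all $s$ and $\phi$. For $(k+1)T\le t$, \eqref{Lip} then gives
$$
\|u((k+1)T,\cdot)\|_\infty\le e^{-\gamma T}\|u(kT,\cdot)\|_\infty+C_TD(t).
$$
By iteration, $\|u(kT,\cdot)\|_\infty\le e^{-\gamma kT}\|u(0,\cdot)\|_\infty+CD(t)$ for $kT\le t$. The intermediate times and the trace are handled by \eqref{basic} and \eqref{Lip} with $\tilde u=0$.
\end{proof}

With saturated feedbacks, \eqref{hyp} is typically known only on bounded sets of $L^\infty$, see \cite{CMP20}. The passage to the sup norm remains valid in that setting.

\begin{theorem}\label{thm-bounded}
Assume {\rm(H1)} and {\rm(H2)}. Let $R>0$, and assume \eqref{hyp} only for the data with $\max_i\|\phi_i\|_\infty\le R$. Let $\omega'>\omega$. There is a constant $C$ such that every solution with $\max_i\|u_i(t,\cdot)\|_\infty\le R$ for all $t\ge s$ satisfies
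$$
\|u(t,\cdot)\|_\infty\le Ce^{\omega'(t-s)}\|u(s,\cdot)\|_\infty\quad\mbox{for }t\ge s.
$$
\end{theorem}

\begin{proof}
If $|\zeta_{\sigma,j}|\le R$ for all $\sigma$ and $j$, the datum built in Step 2 of the proof of Lemma~\ref{lem-point} has components bounded by $R$. So \eqref{Psi-bound} holds for these $\zeta$, and \eqref{Duhamel} holds along the given solution. Choose $p=q_0\le q_1\le\dots\le q_N=+\infty$ with $1/q_l-1/q_{l+1}\le\alpha$. By \eqref{Duhamel}, Lemma~\ref{lem-smooth}, and induction on $l$, we have $\|u^k\|_{q_l}\le C(1+k)^l\mu^k\|u(s,\cdot)\|_\infty$. The case $l=N$ and \eqref{Lip} give the result.
\end{proof}

\section{Exponential stability in the $L^p$-framework in higher dimensions}\label{sect-d}

In this section $f$ is as in Theorem~\ref{thm-d}. Functions on $X$ are identified with $\cZ$-periodic functions on $\R^d$, and convolutions are taken in $\R^d$. We write $B_X(x,R)$ for the balls of $X$. A broad solution of \eqref{Sys-d} with datum $\phi\in L^1_{\rm loc}(X)^n$ at time $s$ is a function $u\in C([s,+\infty);L^1_{\rm loc})$ such that
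\be\label{char}
u_i(t,x)=\phi_i\big(x-(t-s)v_i\big)+\int_s^tf_i(\cdot,\cdot,u)\big(\sigma,x-(t-\sigma)v_i\big)\,d\sigma.
\ee
Picard's iteration and Gronwall's lemma give existence and uniqueness. With $c_0=\max_i|v_i|$, they also give, for $1\le q\le+\infty$ and $0<R\le+\infty$,
\be\label{Lip-d}
\|S(t,s)\phi-S(t,s)\psi\|_{L^q(B_X(x,R))}\le Ce^{C(t-s)}\|\phi-\psi\|_{L^q(B_X(x,R+c_0(t-s)))},
\ee
where $C$ depends only on $n$ and $L$. In particular, the speed of propagation is at most $c_0$. We use a representative for which \eqref{char} holds at all points of almost every line of direction $(1,v_i)$.

Theorem~\ref{thm-d} follows from a stronger, pointwise statement, which is suited to an induction on $d$.

\begin{theorem}\label{thm-dom}
Let $d\ge0$, and assume that \eqref{Sys-d} satisfies \eqref{hyp} for all integers $t\ge s\ge0$. Let $\omega'>\omega$. There are an integer $T\ge1$ and a compactly supported non-negative measure $\nu$ on $\R^d$ such that $\nu(\R^d)\le e^{\omega'T}$ and
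$$
|S(s+T,s)\phi|\le\nu*|\phi|\quad\mbox{a.e., for all }s\in\N\mbox{ and }\phi\in L^1_{\rm loc}(X)^n.
$$
They depend only on $\cZ$, $(v_i)$, $L$, $p$, $M$, $\omega$, and $\omega'$.
\end{theorem}

We first show that \eqref{hyp} is inherited by systems posed on characteristic planes. We then prove Theorems~\ref{thm-dom} and~\ref{thm-d}.

\subsection{Restriction to characteristic planes}
Let $d\ge1$ and $e_i=(1,v_i)\in\R^{1+d}$. Let $\cW$ be the finite set of the non-zero proper subspaces of $\R^{1+d}$ that are spanned by some of the $e_i$. For $W\in\cW$, set
$$
I(W)=\{i:e_i\in W\},\qquad W_0=\{x\in\R^d:(0,x)\in W\},\qquad X_W=W_0/(W_0\cap\cZ),
$$
and let $v_W$ be one of the $v_i$ with $i\in I(W)$. Then $\dim W_0<d$, and $v_i-v_W\in W_0$ if and only if $i\in I(W)$. A space of dimension $0$ carries the counting measure. For $y\in W_0^\perp$, the \emph{restricted system} is
\be\label{Sys-W}
\partial_tz_i+(v_i-v_W)\cdot\nabla_{x'}z_i=f_i(t,x'+y+tv_W,z)\quad\mbox{in }\R_+\times X_W,\qquad i\in I(W),
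\ee
with $z_j=0$ for $j\notin I(W)$. It is of the type \eqref{Sys-d}, in lower dimension and with the same $L$.

\begin{lemma}\label{lem-restrict}
Under the assumption of Theorem~\ref{thm-dom}, for a.e.\ $y\in W_0^\perp$, system \eqref{Sys-W} satisfies \eqref{hyp} for all integers $t\ge s\ge0$, with the same $p$, $M$, and $\omega$.
\end{lemma}

\begin{proof}
Fix integers $t>s\ge0$ and a continuous, compactly supported datum $\phi$ for \eqref{Sys-W}. In this proof, $C$ may depend on $t-s$ and $\phi$. The corresponding solutions $z^y$ depend measurably on $y$. On $[s,t]$ they are bounded by $C$ and supported in a compact set $H\subset X_W$ independent of $y$.

Suppose that $\|z^y(t,\cdot)\|_p\ge m$ for all $y$ in a set of positive measure. Let $E$ be a subset of it of positive measure and small diameter $\delta$. The map $(x',y)\mapsto x'+y$ from $X_W\times W_0^\perp$ to $X$ is a local isometry. It is injective on $H\times E$ for small $\delta$, because a bounded set contains finitely many elements of $\cZ$, and those outside $W_0$ have a non-zero component on $W_0^\perp$. We can thus define $z$ on $[s,t]\times X$ by
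$$
z(\tau,x'+y+\tau v_W)=z^y(\tau,x')\ \mbox{ for }(x',y)\in H\times E,\qquad z=0\ \mbox{ elsewhere}.
$$
Since $f(\tau,x,0)=0$, the function $z$ satisfies \eqref{char} for $i\in I(W)$.

Let $u$ solve \eqref{Sys-d} with $u(s,\cdot)=z(s,\cdot)$, and set $w=u-z$. If $j\notin I(W)$, then $v_j-v_W$ has a non-zero component on $W_0^\perp$. A line of direction $e_j$ therefore spends a time at most $C\delta$ in the set $\{z\ne0\}$. Moreover $w_j=u_j$ and $|f_j(\tau,x,u)|\le L|w|+L|z|$. Treating the indices inside and outside $I(W)$ together, we obtain from \eqref{char}
$$
\|w(\tau,\cdot)\|_\infty\le C\int_s^\tau\|w(\sigma,\cdot)\|_\infty\,d\sigma+C\delta.
$$
Hence $\|w(t,\cdot)\|_\infty\le C\delta$. The set where $z(t,\cdot)\neq0$ has measure at most $C|E|$, so \eqref{hyp} gives
$$
m|E|^{1/p}\le\|z(t,\cdot)\|_p\le\|u(t,\cdot)\|_p+C\delta|E|^{1/p}\le\big(Me^{\omega(t-s)}\|\phi\|_p+C\delta\big)|E|^{1/p}.
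$$
Letting $\delta\to0$, we conclude that $\|z^y(t,\cdot)\|_p\le Me^{\omega(t-s)}\|\phi\|_p$ for a.e.\ $y$.

There is a countable family of continuous, compactly supported data such that every $\phi\in L^p(X_W)$ is the limit in $L^1_{\rm loc}$ of a sequence $(\phi_k)$ from this family with $\limsup\|\phi_k\|_p\le\|\phi\|_p$. Outside a single null set of $y$, the estimate holds for this family and all integers $t\ge s\ge0$. It extends to $L^p$ by \eqref{Lip-d} with $q=1$, applied to \eqref{Sys-W}, and by the lower semicontinuity of the $L^p$-norm.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-dom}}
If $d=0$, then $X$ is a point, and we take $\nu=Me^{\omega T}\delta_0$ with $T$ large. Let $d\ge1$, and assume the theorem in lower dimensions. Below, constants depend only on the quantities listed in the statement.

Fix $\omega<\omega_1<\omega_2<\omega_3<\omega_4<\omega'$. By Lemma~\ref{lem-restrict}, the induction hypothesis applies to \eqref{Sys-W} for a.e.\ $y$, with $\omega_1$ in place of $\omega'$. Taking convolution powers, we can use the same integer $T$ for all $W\in\cW$. Set $\mu_l=e^{\omega_lT}$. We obtain compactly supported measures $\nu_W$ on $W_0$, independent of $y$ and $f$, such that, for a.e.\ $y$, the solutions of \eqref{Sys-W} satisfy
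\be\label{ind}
|z(s+T,\cdot)|\le\nu_W*|z(s,\cdot)|\quad\mbox{for }s\in\N,\qquad\nu_W(W_0)\le\mu_1.
\ee
Choose $c>c_0$ such that all the sets $Tv_W+\operatorname{supp}\nu_W$ lie in the ball $\{|x|\le cT\}$. Let $\chi_m$ be the indicator function of $\{x\in\R^d:|x|\le cTm\}$. Fix $s\in\N$ and a datum $\phi$. Let $u$ be the solution, $t_k=s+kT$, and $u^k=u(t_k,\cdot)$.

\medskip
$\bullet$ Step 1: A pointwise inequality. We prove that, for $K\ge1$,
\be\label{key}
|u^K|\le\mu_2^K\,\pi_K*|\phi|+C\sum_{k<K}\mu_2^{K-k}\,\chi_{K-k}*|u^k|\quad\mbox{a.e.},
\ee
where $\pi_K$ is a compactly supported non-negative measure of mass at most $CK^d$, independent of $s$, $\phi$, and $f$.

Let $\cW^+=\cW\cup\{\R^{1+d}\}$, with $I(\R^{1+d})=\{1,\dots,n\}$. For $W\in\cW^+$, let $P_W$ be the projection of $\R^n$ onto the coordinates in $I(W)$. Fix $x\in\R^d$. For $s\le\tau\le t_K$, consider the part of the time slice of the plane $(t_K,x)+W$ that lies in a backward cone:
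$$
\Pi_W(\tau)=\big\{\zeta\in\R^d:\ (\tau-t_K,\zeta-x)\in W,\ |\zeta-x|\le c(t_K-\tau)\big\}.
$$
We equip it with the Lebesgue measure of dimension $\dim W-1$. Define
$$
N_W(\tau)=\int_{\Pi_W(\tau)}|P_Wu(\tau,\cdot)|,\qquad
F_W^k=\int_{t_k}^{t_{k+1}}\int_{\Pi_W(\tau)}|(u-P_Wu)(\tau,\cdot)|\,d\tau\quad(0\le k<K).
$$
By Fubini's theorem, for a.e.\ $x$ the following holds on each plane $(t_K,x)+W$ and on its slices at the times $t_k$: the function $u$ is locally integrable, and \eqref{char} holds a.e.\ for all $i$. For a.e.\ $x$, \eqref{ind} is also valid on these planes when $W\in\cW$. We fix such an $x$.

If $i\in I(W)$ and $\sigma\le\tau$, then $\Pi_W(\tau)-(\tau-\sigma)v_i\subset\Pi_W(\sigma)$. Integrating \eqref{char} over $\Pi_W(\tau)$ and using Gronwall's lemma, we get
\be\label{crude}
N_W(\tau)\le C\big(N_W(t_k)+F_W^k\big)\quad\mbox{for }t_k\le\tau\le t_{k+1},\ W\in\cW^+.
\ee
For $W\in\cW$, let $z$ solve the restricted system on the plane $(t_K,x)+W$ with datum $P_Wu^k$ at time $t_k$. The same computation applied to $P_Wu-z$ gives $\int_{\Pi_W(t_{k+1})}|P_Wu-z|\le CF_W^k$. By \eqref{ind} and the choice of $c$, we have $\int_{\Pi_W(t_{k+1})}|z|\le\mu_1N_W(t_k)$. Hence
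\be\label{fine}
N_W(t_{k+1})\le\mu_1N_W(t_k)+CF_W^k\quad\mbox{for }W\in\cW.
\ee

We next bound $F_W^k$ by quantities attached to larger planes. Let $j\notin I(W)$ and $W'=W+\R e_j\in\cW^+$. For fixed $\sigma$, the map $(\tau,\zeta)\mapsto\zeta-(\tau-\sigma)v_j$ is an affine isomorphism from $(t_K,x)+W$ onto the slice of $(t_K,x)+W'$ at time $\sigma$. Its Jacobian depends only on $W$ and $j$. It sends the points with $\tau\ge\sigma$ and $\zeta\in\Pi_W(\tau)$ into $\Pi_{W'}(\sigma)$. We use it to change variables in \eqref{char}, written from time $t_k$, and then apply \eqref{crude}:
\begin{align*}
\int_{t_k}^{t_{k+1}}\int_{\Pi_W(\tau)}|u_j|\,d\tau
&\le CN_{W'}(t_k)+C\int_{t_k}^{t_{k+1}}\int_{\Pi_{W'}(\sigma)}|u|\,d\sigma\\
&\le C\big(N_{W'}(t_k)+F^k_{W'}\big).
\end{align*}
Since $F^k_{\R^{1+d}}=0$, a descending induction on $\dim W$ yields
\be\label{trace}
F_W^k\le C\sum_{W'\in\cW^+,\ W'\supsetneq W}N_{W'}(t_k).
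\ee

The inequalities \eqref{fine} and \eqref{trace} form a triangular system. Set $\cN_k=\sum_{W\in\cW}\eps^{-\dim W}N_W(t_k)$ with $0<\eps\le1$. The terms of \eqref{trace} with $W'\in\cW$ contribute at most $C\eps\cN_k$ to $\cN_{k+1}$. We fix $\eps$ so that $\mu_1+C\eps\le\mu_2$. As $N_{\R^{1+d}}(t_k)=(\chi_{K-k}*|u^k|)(x)$, we obtain
$$
\cN_{k+1}\le\mu_2\,\cN_k+C\big(\chi_{K-k}*|u^k|\big)(x).
$$
The lines $\R e_i$ belong to $\cW$, so $|u^K(x)|\le\cN_K$. Finally, $\cN_0\le(\pi_K*|\phi|)(x)$, where $\pi_K$ is the sum over $W\in\cW$ of $\eps^{-\dim W}$ times the Lebesgue measure of $x-\Pi_W(s)$. These sets are discs of radius at most $cTK$, and they do not depend on $x$ or $s$. This proves \eqref{key}.

\medskip
$\bullet$ Step 2: The estimate in $L^1$. We prove that
\be\label{L1}
\|u^k\|_1\le C\mu_4^k\|\phi\|_1\quad\mbox{for }k\ge0\mbox{ and }\phi\in L^1(X)^n.
\ee
Set $\|r\|_Y=\int_X\|r\|_{L^\infty(B_X(x,1))}\,dx$. On $B_X(x,1)$, the function $\chi_m*|\psi|$ is at most the integral of $|\psi|$ over the ball of $\R^d$ with center $x$ and radius $cTm+1$. Therefore
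\be\label{Y1}
\big\|\chi_m*|\psi|\big\|_Y\le Cm^d\|\psi\|_1\quad\mbox{for }m\ge1.
\ee
By the finite speed of propagation, $S(t_{K+m},t_K)r$ is unchanged on $B_X(x,1)$ if $r$ is replaced by $0$ outside $B_X(x,1+cTm)$. H\"older's inequality and \eqref{hyp} thus give
$$
\|S(t_{K+m},t_K)r\|_{L^1(B_X(x,1))}\le C\mu_2^m\|r\|_{L^p(B_X(x,1+cTm))}.
$$
Cover the larger ball by at most $Cm^d$ unit balls whose centers are fixed translates of $x$, and integrate in $x$. This yields
\be\label{Y2}
\|S(t_{K+m},t_K)r\|_1\le Cm^d\mu_2^m\|r\|_Y\le C\mu_3^m\|r\|_Y.
\ee
By \eqref{key} and \eqref{Y1}, we can write $u^K=z^K+r^K$ with
$$
\|z^K\|_1\le C\mu_3^K\|\phi\|_1,\qquad\|r^K\|_Y\le C\sum_{k<K}\mu_3^{K-k}\|u^k\|_1.
$$
For $K=0$ this holds with $r^0=0$. It follows from \eqref{Y2} and \eqref{Lip-d} that
$$
\|u^{K+m}\|_1\le C\mu_3^m\sum_{k<K}\mu_3^{K-k}\|u^k\|_1+Ce^{CTm}\mu_3^K\|\phi\|_1\quad\mbox{for }K\ge0,\ m\ge1.
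$$
Lemma~\ref{lem-gain} gives \eqref{L1}.

\medskip
$\bullet$ Step 3: Conclusion. Let $\phi\in L^1_{\rm loc}$ and $k<K$. A ball of $\R^d$ of radius at most $cTK$ covers each point of its image in $X$ at most $CK^d$ times. Apply \eqref{L1} to the datum equal to $\phi$ on $B_X(x,cTK)$ and to $0$ elsewhere. By the finite speed of propagation,
$$
\big(\chi_{K-k}*|u^k|\big)(x)\le CK^d\|u^k\|_{L^1(B_X(x,cT(K-k)))}\le CK^d\mu_4^k\big(\chi_K*|\phi|\big)(x).
$$
Inserting this in \eqref{key} gives $|u^K|\le\nu*|\phi|$ with $\nu=\mu_4^K\big(\pi_K+CK^{d+1}\chi_K\,dx\big)$. The mass of $\nu$ is at most $CK^{2d+1}\mu_4^K$, which is smaller than $e^{\omega'KT}$ for $K$ large. The theorem holds with $KT$ in place of $T$. \qed

\subsection{Proof of Theorem~\ref{thm-d}}
Let $T$ and $\nu$ be given by Theorem~\ref{thm-dom}. By Young's inequality,
$$
\|S(s+T,s)\phi\|_q\le e^{\omega'T}\|\phi\|_q\quad\mbox{for }s\in\N\mbox{ and }1\le q\le+\infty.
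$$
Any interval $[s,t]\subset\R_+$ is the union of consecutive intervals of length $T$ with integer endpoints and of at most two intervals of length at most $T$. We use the above estimate on the former and \eqref{Lip-d} on the latter. This gives \eqref{concl}. \qed

\end{document}
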